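\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\mathcal S}
\newcommand{\F}{\mathcal F}
\newcommand{\Lax}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}

\begin{document}

\title{A short proof of Sobolev bounds for $L^2$-solutions to NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bessonov and Denisov showed that, for $s\in[-1,0]$, the $H^s(\R)$-norm of an
$L^2$-solution to the cubic nonlinear Schr\"odinger equation stays comparable to
its initial value. We derive their theorem, with explicit constants, from one
identity for a linear Schr\"odinger equation. As a complement, we show that the
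theorem extends to $s\ge-\frac32$ and no further.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem for the defocusing cubic nonlinear
Schr\"odinger equation (NLS),
\begin{equation}\label{nls}
\begin{cases}
i\frac{\partial q}{\partial t}=-\frac{\partial^2q}{\partial\xi^2}+2|q|^2q,\\
q\big\rvert_{t=0}=q_0,
\end{cases}
\qquad \xi\in\R,\quad t\in\R.
\end{equation}
A datum $q_0$ from the Schwartz class $\Sch(\R)$ generates a unique global
solution $q\in C^1(\R,\Sch(\R))$, see \cite{FT,Tao}. Square summable data are
handled by the following standard result \cite{Ts,Tao}.

\begin{Thm}\label{approx}
Suppose $q_{0,n}\in\Sch(\R)$ and $q_{0,n}\to q_0$ in $L^2(\R)$. Then, for each
$t\in\R$, the solutions $q_n(\cdot,t)$ with data $q_{0,n}$ converge in $L^2(\R)$,
and their limit $q(\cdot,t)$ is determined by $q_0$ and $t$ alone.
\end{Thm}

This limit is what one means by the $L^2$-solution of \eqref{nls}. We are
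interested in its Sobolev norms,
\[
\|f\|_{H^s}=\Bigl(\int_\R(1+\eta^2)^s|(\F f)(\eta)|^2\,d\eta\Bigr)^{\frac12}.
\]

For $s>-\frac12$, bounds on $\|q(\cdot,t)\|_{H^s}$ that are uniform in time were
found by Koch and Tataru \cite{KT}. Killip, Vi\c{s}an, and Zhang \cite{KVZ}
obtained such bounds for $s\in(-\frac12,0)$ from a perturbation determinant. For
$s\le-\frac12$, norm inflation \cite{CCT,Ki} rules out any bound in terms of
$\|q_0\|_{H^s}$ only. Bessonov and Denisov \cite[Theorem 1.2]{BD} discovered that
control is restored if the constants may depend on $R=\|q_0\|_{L^2}$. They proved
that
\begin{equation}\label{bd}
C_1(1+R)^{2s}\|q_0\|_{H^s}\le\|q(\cdot,t)\|_{H^s}\le C_2(1+R)^{-2s}\|q_0\|_{H^s}
\end{equation}
for all $t\in\R$ and $s\in[-1,0]$, with positive absolute constants $C_1$, $C_2$.
Their argument, which is the only one we know of in the literature, goes through
scattering theory for Dirac operators, Krein systems, and the Szeg\H{o} theorem
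for canonical systems. They also suggest that the determinant expansion of
\cite{KVZ} might give another approach. We give an elementary proof of the
following statement.

\begin{Thm}\label{main}
Let $q$ be the $L^2$-solution of \eqref{nls} with datum $q_0\in L^2(\R)$, and put
$R=\|q_0\|_{L^2}$. For all $t\in\R$ and $s\in[-1,0]$, we have
\begin{equation}\label{ours}
(1+R^2)^{s}\|q_0\|_{H^s}\le\|q(\cdot,t)\|_{H^s}\le(1+R^2)^{-s}\|q_0\|_{H^s}.
\end{equation}
\end{Thm}

Since $1+R^2\le(1+R)^2$, this gives \eqref{bd} with $C_1=C_2=1$. Like \cite{BD},
we also obtain a conserved quantity equivalent to the $H^s$-norm, see
Proposition~\ref{cons}.

\smallskip

We view $q$ as a solution of the \emph{linear} Schr\"odinger equation with the
real potential $2|q|^2$. The operator $\partial-q\,\partial^{-1}\bar q$ maps
solutions of that equation to solutions, and it differs from $\partial$ by an
operator of norm at most $R^2/2$. So the linear flow, which is unitary on $L^2$,
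is uniformly bounded on $H^1$. Duality and interpolation finish the proof. All
$s$ and $R$ are treated at once. We need no transmission coefficient, determinant,
or Riccati equation, and no rescaling or Galilean transformations.

The algebra behind this is not ours. As a formal pseudo-differential symbol,
$\partial+q\,\partial^{-1}r$ is the Lax operator of the constrained KP hierarchy,
and it is well known to generate NLS, see \cite{KSS,Ch} and the lectures
\cite{Ar}. Lax operators of a similar shape, with a Szeg\H{o} projection or its
finite depth analog in place of $\partial^{-1}$, were used to bound Sobolev norms
by G\'erard and Lenzmann \cite{GL} and by Killip, Laurens, and Vi\c{s}an
\cite{KLV} for Calogero--Moser models, and by Chapouto, Forlano, and Laurens
\cite{CFL} for the intermediate NLS. Other coercive conservation laws for
\eqref{nls}, built from the Dirac operator, appear in \cite{HKV,Kl}. Our
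contribution is to notice that $q\,\partial^{-1}\bar q$ is controlled by the
$L^2$-norm of $q$ alone, and that this settles \eqref{bd}.

\smallskip

The case $s<-1$ was left open in \cite{BD}. The same operator resolves it.

\begin{Thm}\label{below}
\emph{(a)} The estimate \eqref{bd} holds, with absolute constants, for all
$q_0\in L^2(\R)$, $t\in\R$, and $s\in[-\frac32,-1]$.

\emph{(b)} If $s<-\frac32$ and $R>0$, the ratio
$\|q(\cdot,t)\|_{H^s}/\|q_0\|_{H^s}$ is unbounded over $t\in\R$ and
$q_0\in\Sch(\R)$ with $\|q_0\|_{L^2}=R$.
\end{Thm}

The proof of Theorem~\ref{main} uses neither Proposition~\ref{cons} nor
Section~\ref{s5}, where Theorem~\ref{below} is proved.

\bigskip

\noindent{\bf Notation}
\begin{itemize}
\item Function spaces are taken over $\R$. We write $\|\cdot\|_p$ for the
$L^p$-norm, $\langle\cdot,\cdot\rangle$ for the inner product in $L^2$, and
$H^\infty$ for $\bigcap_kH^k$.
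\item Both the prime and $\partial$ denote differentiation in $\xi$, and $f(t)$
abbreviates $f(\cdot,t)$. We call $f(\xi,t)$ \emph{regular} if
$f\in C^1(\R,H^k)$ for every $k$.
\item We use $(\F f)(\eta)=(2\pi)^{-1/2}\int_\R f(\xi)e^{-i\eta\xi}\,d\xi$. Thus,
$\|f\|_{H^1}=\|f+f'\|_2$.
\item The relation $a\lesssim b$ means $a\le Cb$ with an absolute constant $C$,
and $a\sim b$ means $a\lesssim b\lesssim a$.
\end{itemize}

\section{Preliminaries}

We recall two textbook facts, with their proofs.

\subsection{The linear Schr\"odinger equation}
Let $q$ be a Schwartz solution of \eqref{nls}. Consider the equation
\begin{equation}\label{lin}
Sf=0,\qquad S=i\partial_t+\partial^2-V,\qquad V=2|q|^2.
\end{equation}
It has a unique regular solution with any prescribed value in $H^\infty$ at any
given time. Indeed, $h=e^{-it\partial^2}f$ must solve
$\partial_th=-ie^{-it\partial^2}Ve^{it\partial^2}h$. Since $H^k$ is an algebra
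for $k\ge1$, this is a linear ODE in $H^k$ with a bounded, strongly continuous
coefficient, and Picard iterations converge on every finite time interval.

As $V$ is real, each regular solution satisfies
\begin{equation}\label{mass}
\frac{d}{dt}\|f\|_2^2=2\Re\,\langle if''-iVf,f\rangle=0.
\end{equation}
So the bijection $f(0)\mapsto f(t)$ of $H^\infty$ extends to a unitary operator
$U(t)$ on $L^2$. Equation \eqref{nls} says that $Sq=0$. Hence,
\begin{equation}\label{self}
q(t)=U(t)q_0,\qquad \|q(t)\|_2=\|q_0\|_2=R.
\end{equation}

\subsection{Duality and interpolation}

\begin{Lem}\label{int}
Let $T$ be an operator on $L^2$ of norm at most $M_0$. Suppose that $T$ and its
adjoint $T^*$ act on $H^1$ with norms at most $M_1$. Then
\[
\|Tf\|_{H^s}\le M_0^{1-|s|}M_1^{|s|}\|f\|_{H^s},
\qquad s\in[-1,1],\quad f\in L^2\cap H^s.
\]
\end{Lem}

\begin{proof}
Put $\Lambda=(1-\partial^2)^{1/2}$, and take unit vectors $u,v\in L^2$ with
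compactly supported Fourier transforms. The entire function
\[
\Phi(z)=\langle T\Lambda^{-z}u,\Lambda^{\bar z}v\rangle
=\langle \Lambda^{-z}u,T^*\Lambda^{\bar z}v\rangle
\]
is bounded in the strip $|\Re z|\le1$. We have $|\Phi|\le M_0$ for $\Re z=0$.
Pairing $H^1$ with $H^{-1}$ in the first formula for $\Re z=1$, and in the second
for $\Re z=-1$, we get $|\Phi|\le M_1$ on these lines. The three lines theorem
gives $|\Phi(s)|\le M_0^{1-|s|}M_1^{|s|}$. Taking the supremum over $v$ proves
the claim for $f=\Lambda^{-s}u$, and the general case follows by density.
\end{proof}

\section{Another form of the Lax operator}

If $f$ solves \eqref{lin}, then $f'$ need not: differentiating the equation gives
$S(f')=V'f$. We cancel this error by a bounded correction. For $q,f\in L^2$, set
\begin{equation}\label{defK}
K_qf=qg,\qquad
g(\xi)=\frac12\int_\R\sgn(\xi-y)\,\overline{q(y)}f(y)\,dy,
\end{equation}
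and let $\Lax_q=\partial-K_q$ on $H^1$. By the Cauchy--Schwarz inequality,
$\|g\|_\infty\le\frac12\|q\|_2\|f\|_2$. Therefore,
\begin{equation}\label{normK}
\|K_qf\|_2\le\tfrac12\|q\|_2^2\,\|f\|_2.
\end{equation}

\begin{Lem}\label{key}
Let $q$ be a Schwartz solution of \eqref{nls}. If $f$ is a regular solution of
\eqref{lin}, then so is $\Lax_qf=f'-qg$.
\end{Lem}

\begin{proof}
The function $g$ belongs to $C^1(\R,L^\infty)$ and $g'=\bar qf$ is regular, so
$f'-qg$ is regular. From $Sq=Sf=0$ and the fact that $V$ is real, we get
\[
i\partial_t(\bar qf)=\bar q''f-\bar qf''=(\bar q'f-\bar qf')'.
\]
The function $\bar q'f-\bar qf'$ vanishes at $\pm\infty$, so \eqref{defK} gives
$i\partial_tg=\bar q'f-\bar qf'$. Adding $g''=\bar q'f+\bar qf'$, we find
$i\partial_tg+g''=2\bar q'f$. Thus,
\[
S(qg)=(Sq)g+q(i\partial_tg+g'')+2q'g'=2q\bar q'f+2q'\bar qf=V'f=S(f').\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

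Assume first that $q_0\in\Sch(\R)$, and let $f$ be a regular solution of
\eqref{lin}. By Lemma~\ref{key} and \eqref{mass}, neither $\|f\|_2$ nor
$\|f+\Lax_qf\|_2$ depends on time. By \eqref{normK} and \eqref{self}, the second
quantity differs from $\|f+f'\|_2=\|f\|_{H^1}$ by at most $\frac12R^2\|f\|_2$.
So, for any two times $t_1$ and $t_2$,
\[
\|f(t_2)\|_{H^1}\le\|f(t_1)\|_{H^1}+R^2\|f(t_1)\|_2\le(1+R^2)\|f(t_1)\|_{H^1}.
\]
Since $H^\infty$ is dense in $H^1$, both $U(t)$ and $U(t)^*=U(t)^{-1}$ act on
$H^1$ with norms at most $1+R^2$. Lemma~\ref{int}, applied to each of them with
$M_0=1$, gives
\begin{equation}\label{U}
(1+R^2)^{-|s|}\|h\|_{H^s}\le\|U(t)h\|_{H^s}\le(1+R^2)^{|s|}\|h\|_{H^s}
\end{equation}
for $s\in[-1,1]$ and $h\in L^2\cap H^s$. Taking $h=q_0$ and using \eqref{self},
we obtain \eqref{ours}.

For $s\le0$, every term in \eqref{ours} is continuous under $L^2$-convergence. So
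Theorem~\ref{approx} extends \eqref{ours} to all $q_0\in L^2$.\qed

\medskip

\noindent{\bf Remark.} For Schwartz data, \eqref{U} covers $s\in(0,1]$ as well.
The proof also applies to the focusing equation: take $V=-2|q|^2$ and
$\Lax_q=\partial+K_q$.

\medskip

We now describe the conserved quantities behind this argument. Let $q\in L^2$.
The kernel in \eqref{defK} shows that $K_q^*=-K_q$. So $\Lax_q$ is skew-adjoint
on the domain $H^1$, and $B_q=(I+\Lax_q)^{-1}$ is a contraction on $L^2$. For the
zero potential, $B_0=(I+\partial)^{-1}$. The resolvent identity reads
\begin{equation}\label{res}
B_q-B_p=B_q(K_q-K_p)B_p,\qquad p,q\in L^2.
\end{equation}
For a Schwartz solution, Lemma~\ref{key} says that
$\Lax_{q(t)}U(t)=U(t)\Lax_{q_0}$ on $H^\infty$, and hence on $H^1$. It follows
that
\begin{equation}\label{conj}
B_{q(t)}=U(t)B_{q_0}U(t)^*.
\end{equation}

\begin{Prop}\label{cons}
For $s\in[-1,0]$, the quantity $\E_s(q)=\|(B_q^*B_q)^{|s|/2}q\|_2$ is conserved
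by $L^2$-solutions of \eqref{nls}. It satisfies
\[
M^{s}\|q\|_{H^s}\le\E_s(q)\le M^{-s}\|q\|_{H^s},\qquad M=1+\tfrac12\|q\|_2^2.
\]
\end{Prop}

\begin{proof}
For Schwartz solutions, conservation follows from \eqref{self} and \eqref{conj}.
The map $q\mapsto K_q$ is continuous from $L^2$ to the operator norm, so
\eqref{res} shows that $\E_s$ is continuous on $L^2$. Theorem~\ref{approx} then
gives conservation in general.

By \eqref{res}, we have $B_q=(I+B_qK_q)B_0$ and $B_0=(I-B_0K_q)B_q$. Hence,
\[
M^{-2}B_0^*B_0\le B_q^*B_q\le M^2B_0^*B_0,\qquad B_0^*B_0=(1-\partial^2)^{-1}.
\]
The L\"owner--Heinz inequality \cite{He} states that $0\le X\le Y$ implies
$X^\theta\le Y^\theta$ for bounded operators and $\theta\in[0,1]$. It remains to
apply it with $\theta=|s|$.
\end{proof}

\section{Sobolev spaces $H^s(\R)$ with $s<-1$}\label{s5}

Both parts of Theorem~\ref{below} use dilation. If $q$ solves NLS and $\alpha>0$,
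then so does $q_\alpha(\xi,t)=\alpha q(\alpha\xi,\alpha^2t)$, and
\begin{equation}\label{dil}
(\F q_\alpha)(\eta,t)=(\F q)(\eta/\alpha,\alpha^2t),\qquad
\|q_\alpha(t)\|_2=\alpha^{1/2}\|q_0\|_2.
\end{equation}

\begin{Lem}\label{gain}
There is an absolute constant $R_0\in(0,1]$ such that
$\|B_qq\|_{H^{s+1}}\sim\|q\|_{H^s}$ whenever $\|q\|_2\le R_0$ and
$s\in[-\frac32,-1]$.
\end{Lem}

\begin{proof}
Let $R=\|q\|_2\le1$, $\sigma=s+1$, $u=B_qq$, and $w=B_0q$. Then $\|u\|_2\le R$,
$\|w\|_{H^1}=R$, and $\|w\|_{H^\sigma}=\|q\|_{H^s}$. Define $g$ by \eqref{defK}
with $f=u$, so that $u+u'=q(1+g)$ and $g'=\bar qu$. These relations give
\[
\|g\|_\infty\le R^2/2,\qquad\|u\|_{H^1}\le2R,\qquad
\|g'\|_2\le R\|u\|_\infty\lesssim R^2.
\]
Since $(I+\partial)(w+wg)=q(1+g)+w\bar qu$, we have
\[
u-w=wg-B_0(w\bar qu).
\]
Multiplications by $g$ and $\bar g$ have norms $\lesssim R^2$ on $L^2$ and on
$H^1$. So $\|wg\|_{H^\sigma}\lesssim R^2\|w\|_{H^\sigma}$ by Lemma~\ref{int}.
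Next, $B_0$ is the convolution with $e^{-\xi}\chi_{\xi>0}$, so it is a
contraction from $L^1$ to $L^2$. Sobolev's embedding, the Cauchy--Schwarz
inequality, and $\sigma\ge-\frac12$ give
$\|f\|_4^2\lesssim\|f\|_{H^{1/4}}^2\le\|f\|_{H^1}\|f\|_{H^\sigma}$. As
$\sigma\le0$, we get
\[
\|B_0(w\bar qu)\|_{H^\sigma}\le\|w\bar qu\|_1\le R\bigl(\|w\|_4^2+\|u\|_4^2\bigr)
\lesssim R^2\bigl(\|w\|_{H^\sigma}+\|u\|_{H^\sigma}\bigr).
\]
Thus, $\|u-w\|_{H^\sigma}\lesssim R^2(\|w\|_{H^\sigma}+\|u\|_{H^\sigma})$, which
proves the lemma for small $R$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{below}, part (a).}
By Theorem~\ref{approx}, we may take $q_0\in\Sch(\R)$. Formulas \eqref{self} and
\eqref{conj} give $B_{q(t)}q(t)=U(t)B_{q_0}q_0$. If $R\le R_0$, then
Lemma~\ref{gain} and \eqref{U}, used with the index $s+1$, yield
$\|q(t)\|_{H^s}\sim\|q_0\|_{H^s}$.

For general $R$, we rescale as in \cite{BD}. The small data bound applies to
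$q_\alpha$ with $\alpha=R_0^2(1+R)^{-2}\le1$. From \eqref{dil} and
$\alpha^2(1+\eta^2)\le1+\alpha^2\eta^2\le1+\eta^2$, we get
\[
\|q(\alpha^2t)\|_{H^s}\le\alpha^{-1/2}\|q_\alpha(t)\|_{H^s}
\le\alpha^{s}\|q(\alpha^2t)\|_{H^s},\qquad t\in\R.
\]
Hence, $\alpha^{-s}\|q_0\|_{H^s}\lesssim\|q(t)\|_{H^s}\lesssim
\alpha^s\|q_0\|_{H^s}$ for all $t$, and this is \eqref{bd}.\qed

\medskip

\noindent{\bf Proof of Theorem \ref{below}, part (b).}
As in \cite{CCT}, we let high frequencies interact to produce a low one. Choose
$\phi\in\Sch(\R)$ with $\|\phi\|_2=R$ such that $\F\phi$ is positive on $(1,5)$
and zero elsewhere. Then
\[
\int_\R|\phi|^2\phi\,d\xi
=\frac1{\sqrt{2\pi}}\iint_{\R^2}(\F\phi)(a)(\F\phi)(b)(\F\phi)(a+b)\,da\,db>0.
\]
Put $\psi(t)=e^{it\partial^2}\phi$. By continuity in $t$, we can fix $\tau>0$ so
small that the continuous function
\[
G(\eta)=\int_0^\tau e^{-i(\tau-t)\eta^2}\,
\F\bigl(|\psi(t)|^2\psi(t)\bigr)(\eta)\,dt
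\]
satisfies $G(0)\ne0$.

Let $p$ solve \eqref{nls} with datum $\eps\phi$, where $\eps\to0^+$. Below, the
constants in $O(\cdot)$ may depend on $\phi$ and $\tau$. By \eqref{U}, we have
$\|p(t)\|_{H^1}=O(\eps)$. Since $H^1$ is an algebra, Duhamel's formula
\[
p(t)=\eps\psi(t)-2i\int_0^te^{i(t-r)\partial^2}\bigl(|p(r)|^2p(r)\bigr)\,dr
\]
gives $p=\eps\psi+O(\eps^3)$ in $H^1$, uniformly for $t\in[0,\tau]$. As
$H^1\subset L^3$, it follows that $|p|^2p=\eps^3|\psi|^2\psi+O(\eps^5)$ in $L^1$.
Substituting this back into Duhamel's formula, we obtain
\[
(\F p)(\eta,\tau)=-2i\eps^3G(\eta)+O(\eps^5)
\qquad\text{uniformly for }|\eta|\le1.
\]
Now take $q=p_\alpha$ with $\alpha=\eps^{-2}$, and use \eqref{dil}. We have
$\|q_0\|_2=R$, and $\F q_0$ is supported in $[\eps^{-2},\infty)$. So
$\|q_0\|_{H^s}\le R\eps^{-2s}$. On the other hand,
$|(\F q)(\eta,\eps^4\tau)|\ge|G(0)|\eps^3$ for $|\eta|\le1$ and small $\eps$.
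Therefore,
\[
\frac{\|q(\eps^4\tau)\|_{H^s}}{\|q_0\|_{H^s}}
\ge\frac{2^{s/2}|G(0)|}{R}\,\eps^{3+2s},
\]
and the right-hand side tends to infinity when $s<-\frac32$.\qed

\end{document}
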